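\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
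\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Higher Dixmier-Douady theory for compact groups]{Equivariant higher Dixmier-Douady theory\\ for all strongly self-absorbing actions\\ of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact metrizable group and let $D$ be any strongly self-absorbing $G$-algebra. We prove that $\Aut(D\otimes\bK)$ is a $G$-equivariant infinite loop space, and that the first group of the resulting cohomology theory classifies equivariant $D\otimes\bK$-bundles over finite $G$-CW-complexes with arbitrary action. No $K_1$-injectivity, cancellation or $\cZ$-stability is assumed. We express the coefficients through the fixed-point algebras of $D$, extend the classification to all tensor-invertible continuous fields, and construct a comparison map to the units of equivariant $K$-theory. An example for $G=\Z/18$ shows that in general the theory has no $RO(G)$-graded refinement.
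\end{abstract}

\maketitle

\section{Introduction}
Dixmier and Douady showed that bundles of compact operators over a space $X$ are classified by $H^3(X,\Z)$. Dadarlat and Pennig extended this to the fibres $D\otimes\bK$, where $D$ is strongly self-absorbing in the sense of \cite{TW}. They proved that $\Aut(D\otimes\bK)$ is an infinite loop space, identified the bundles with the first group of the associated cohomology theory, and related this theory to the units of $K$-theory \cite{DP1,DP2}.

Evans and Pennig began the equivariant theory in \cite{EP}. They treat the circle group acting on $D=\End(V)^{\otimes\infty}$ and trivially on the base. They ask how far the result extends to other strongly self-absorbing actions, and how it relates to equivariant Brauer groups and to equivariant stable homotopy theory. Two extensions have appeared since. Bianchi and Pennig \cite{BP} allow non-trivial actions on the base when $G=\Z/n$ and $D=\End(V)^{\otimes\infty}$ for a projectively faithful $V$, and they identify the resulting spectrum with the positive units of localised $K$-theory. Kamikawa \cite{Ka} allows any compact group, but keeps the action on the base trivial and assumes that $D^G$ is $K_1$-injective and that $(D\otimes\bK)^G$ has cancellation. He also computes the coefficients for isometrically shift-absorbing actions on Kirchberg algebras.

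Here we remove the restrictions on the group, the fibre and the action on the base simultaneously. Throughout, $G$ is a compact metrizable group and $\bK=\bK(\cH)$, where $\cH$ is a separable unitary representation with
\[
 \cH^G\neq0\qquad\text{and}\qquad \cH\cong\cH\otimes\cH\cong\cH\otimes\ell^2 .
\]
This covers the \emph{universal} representation $L^2(G)\otimes\ell^2$ used in \cite{EP,BP}, as well as the trivial one used in \cite{Ka}. Our main result, proved as Thm.~\ref{thm:coh}, is the following.

\begin{theorem}\label{thm:main}
Let $D$ be a strongly self-absorbing $G$-algebra. Then $\Aut(D\otimes\bK)$, with $G$ acting by conjugation, is the zeroth space of a naive $G$-spectrum. For every finite $G$-CW-complex $X$ the associated equivariant cohomology theory satisfies
\[
 E^0_{D,G}(X)\cong[X,\Aut(D\otimes\bK)]^G\qquad\text{and}\qquad E^1_{D,G}(X)\cong\Bun_{D,G}(X),
\]
where $\Bun_{D,G}(X)$ is the group of isomorphism classes of equivariant locally trivial $D\otimes\bK$-bundles under the fibrewise tensor product.

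There is a second theory $\widehat E^*_{D,G}$, which agrees with $E^*_{D,G}$ in degrees $\le0$, such that $\widehat E^1_{D,G}(X)$ is the group $\Br_{D,G}(X)$ of all invertible equivariant continuous fields over $X$.
\end{theorem}

Invertible fields (Def.~\ref{def:inv}) are not assumed to be locally trivial or to have a prescribed fibre. For $D=\C$ and universal $\cH$ they form the equivariant Brauer group of \cite{CKRW}.

The coefficients of $E^*_{D,G}$ are the homotopy groups of $\Aut_H(D\otimes\bK)$ for the closed subgroups $H\subset G$. Let $I_H$ be the commutator ideal of $D^H$, so that $D^H/I_H=C(Y_H)$ for the space $Y_H$ of characters of $D^H$. Let $\cV_H(D)$ be the Murray-von Neumann semiring of $(D\otimes\bK)^H$. We show in Thm.~\ref{thm:pi0} and Thm.~\ref{thm:coeff} that
\begin{align*}
 \pi_0(\Aut_H(D\otimes\bK))&\cong\cV_H(D)^\times,\\
 \pi_k(\Aut_H(D\otimes\bK))&\cong K_k(I_H)\qquad\text{for }k\ge3 .
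\end{align*}
The groups $\pi_1$ and $\pi_2$ lie in an exact sequence, and they are $K_1(D^H)$ and $K_0(D^H)$ when $Y_H$ is totally disconnected. The four cases found in \cite{EP} correspond to the four possibilities for $Y_\bT\subset\{0,\infty\}$.

For universal $\cH$ we also construct a map of naive $G$-spectra to the units of $D$-valued equivariant $K$-theory (Thm.~\ref{thm:units}). It yields the identification with the positive units, known for cyclic groups by \cite{BP}, for all finite groups. The strongest conceivable form of Thm.~\ref{thm:main} would assert that $E^*_{D,G}$ is represented by a genuine $G$-spectrum. We show in Thm.~\ref{thm:counter} that this is false, already for an action of $\Z/18$ on a UHF-algebra. We do not decide which $D$ admit such a refinement, and we do not compute the groups $\Br_{D,G}(G/H)$ in general.

The main difficulty is that the usual regularity properties cannot be taken from the non-equivariant theory. There they follow from Winter's $\cZ$-stability theorem \cite{Wi} and from \cite{Ji}. If $D^G$ has no characters, then the recent preprint \cite{OAI} provides a unital copy of $\cZ$ in $(D^G)^{\otimes\infty}$, and hence in $D^G$. But characters occur already in the examples of \cite{EP}. We therefore prove two substitutes directly: the group $\pi_0(U(D^G))$ is always abelian, and the ideal $I_G$ is always $K$-stable in the sense of \cite{Th}. The first is the property that Szab\'o calls unitary regularity \cite{Sz2}; see \cite{FG} for the question of whether it is automatic. The proof of the second adapts a comparison argument from \cite{Wi}, see also \cite{KR}.

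The paper is organised as follows. Sec.~\ref{sec:pi0} proves unitary regularity, gives a criterion for triviality of a continuous field, and determines the path-components of the automorphism group. Sec.~\ref{sec:htpy} computes its higher homotopy groups. Sec.~\ref{sec:class} contains the classification, the two comparisons and the counterexample. The appendix constructs the matrix cones used in Sec.~\ref{sec:htpy}.

\section{The path-components of $\Aut_G(D\otimes\bK)$}\label{sec:pi0}
A \emph{$G$-algebra} is a separable $C^*$-algebra with a continuous action of $G$. Tensor products are minimal and carry the diagonal action, and spaces of homomorphisms carry the point-norm topology. We write $U_0(B)$ for the identity component of $U(B)$. For equivariant homomorphisms $\sigma,\tau$ into a unital $G$-algebra $B$, we write $\sigma\approx\tau$ if $\tau$ is a pointwise limit of maps $\Ad u_n\circ\sigma$ with $u_n\in U(B^G)$. Let $\iota_k\colon D\to D^{\otimes n}$ denote the embedding of the $k$th factor.

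A unital $G$-algebra $D$ is \emph{strongly self-absorbing} if $\iota_1\approx\varphi$ for some equivariant isomorphism $\varphi\colon D\to D\otimes D$. By averaging over $G$, this is equivalent to the definition in \cite{Sz1}. We fix such a $D$. The assumptions on $D$ and $\cH$ pass to closed subgroups, so everything proved for $G$ also holds for them.

We use that $D$ is nuclear \cite{TW}, that $D\cong D^{\otimes\infty}$ equivariantly, and that $\iota_1\approx\iota_2$ \cite{Sz1}. It follows that, for each unital $G$-algebra $B$,
\begin{equation}\label{eq:unique}
 \sigma\approx\tau\quad\text{for all unital equivariant }\sigma,\tau\colon D\to B\otimes D .
\end{equation}
Indeed, $\iota_1\approx\iota_2$ gives this when the two ranges commute. In general $\sigma\approx(\id_B\otimes\varphi^{-1})\circ(\sigma\otimes1)$, and the range of the latter map commutes with that of $1\otimes\varphi^{-1}\iota_2$.

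Put $F_n=(D^{\otimes n})^G$ and $F=F_1$. All $F_n$ are isomorphic. By \eqref{eq:unique}, permutations of the tensor factors are approximately inner on $F_n$, and each $\iota_k\colon F\to F_n$ is approximately unitarily equivalent to an isomorphism.

The following rotation formula will be used twice. If $w^2=0$ and $w^*wa=a$, then $(w-w^*)a=wa$ and $(w-w^*)wa=-a$. Hence
\begin{equation}\label{eq:rot}
 \exp\bigl(\tfrac\pi2(w-w^*)\bigr)\,a=wa .
\end{equation}

\begin{lemma}\label{lem:klein}
Let $f$ be a unitary in a unital $C^*$-algebra $B$. If $f$ is approximately unitarily equivalent to $f^*$, then $f^2\in U_0(B)$.
\end{lemma}

\begin{proof}
Suppose first that $ufu^*=f^*$ for a unitary $u$. Choose a map $g\colon\bT\to\bT$ of degree one that equals $1$ outside a closed arc of the open upper half circle. Choose $h\colon\bT\to[0,1]$ equal to $1$ on this arc and supported in the open upper half circle. Since $h(f^*)h(f)=0$, the element $w=uh(f)$ satisfies $w^2=0$. Let $v=\exp(\frac\pi2(w-w^*))\in U_0(B)$ and $a=g(f)-1$. By \eqref{eq:rot} we have $va=ua$ and $va^*=ua^*$, so
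\[
 vg(f)v^*=ug(f)u^*=g(f^*).
\]
Thus $f$, $g(f)$, $g(f^*)$ and $f^*$ are all homotopic, and $f^2\in U_0(B)$.

In general, apply this in $\ell^\infty(B)/c_0(B)$. There $f^2$ is a finite product of exponentials. Lifting the exponents shows that $f^2$ lies in the closure of $U_0(B)$, which is $U_0(B)$.
\end{proof}

\begin{theorem}\label{thm:regular}
The group $\pi_0(U(D^G))$ is abelian.
\end{theorem}

\begin{proof}
Each $\iota_k\colon F\to F_n$ is injective on $\pi_0U$, being approximately unitarily equivalent to an isomorphism. Let $u,v\in U(F)$. The flip sends $u\otimes u^*$ to its adjoint and is approximately inner on $F_2$. By Lem.~\ref{lem:klein}, $u^2\otimes1$ is homotopic to $1\otimes u^2$, which commutes with $v\otimes1$. Hence squares are central in $\pi_0U(F)$, and therefore in $\pi_0U(F_3)$.

Let $\kappa$ be the cyclic permutation of $D^{\otimes3}$ with $\kappa^2\iota_1=\iota_2$. Choose $c\in U(F_3)$ such that $\Ad c$ is close to $\kappa$ on $\iota_1(u)$ and on $\kappa\iota_1(u)$. Then $c^2\iota_1(u)c^{-2}$ is close to $\iota_2(u)$. As $[c^2]$ is central, we get $[\iota_1(u)]=[\iota_2(u)]$. This class commutes with $[\iota_1(v)]$, so $[u]$ commutes with $[v]$.
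\end{proof}

\begin{remark}
The same proof applies to a strongly self-absorbing action of any second countable locally compact group. One replaces $F_n$ by the algebra of bounded sequences in $D^{\otimes n}$ that are asymptotically invariant, uniformly on compact sets, modulo null sequences.
\end{remark}

With Thm.~\ref{thm:regular} in hand, the next lemma follows by the argument of Dadarlat and Winter \cite{DW}, see also \cite{Sz2}.

\begin{lemma}\label{lem:asymp}
For each unital equivariant $\tau\colon D\to D\otimes D$ there is a continuous path $u\colon[0,1)\to U(F_2)$ with $u_0=1$ such that $\Ad u_t\circ\iota_1\to\tau$ as $t\to1$.
\end{lemma}

\begin{proof}
By Thm.~\ref{thm:regular}, $\iota_2$ and $\varphi$ induce the same map on $\pi_0U$, so this map is onto. Multiplying $v\in U(F_2)$ on the right by a unitary $1\otimes y$ does not change $\Ad v\circ\iota_1$. Hence there are $v_n\in U_0(F_2)$ with $\Ad v_n\circ\iota_1\to\tau$. The unitaries $w_n=v_n^*v_{n+1}\in U_0(F_2)$ asymptotically commute with $D\otimes1$. It suffices to join them to $1$ by paths that also do so, uniformly in the path parameter.

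Let $S\subset D$ be a finite set of contractions and let $\eps>0$ be small. Choose $x\in U(F_2)$ with $\|x(d\otimes1)x^*-1\otimes d\|<\eps$ for $d\in S$. Let $\theta_k\colon D\to D^{\otimes\infty}\cong D$ be the $k$th factor, and put $x_k=(\id\otimes\theta_k)(x)$. Approximating $x$ by a sum of elementary tensors shows that $\limsup_k\|[x_k,w_n]\|<\eps$ for all large $n$. Fix such an $n$ and any path $w(s)$ in $U(F_2)$ from $1$ to $w_n$. For large $k$ the path $x_k^*w(s)x_k$ commutes with $S\otimes1$ up to $3\eps$, starts at $1$, and ends within $\eps$ of $w_n$. A short arc completes it.
\end{proof}

Fix a unit vector $\xi_0\in\cH^G$ with rank one projection $e$. Put
\[
 \cD=D\otimes\bK\qquad\text{and}\qquad p_0=1\otimes e .
\]

\begin{prop}\label{prop:beta}
There is a continuous path of equivariant homomorphisms $\beta_t\colon\cD\to\cD\otimes\cD$, $t\in[0,1]$, with
\[
 \beta_0(a)=a\otimes p_0,\qquad\beta_1(a)=p_0\otimes a,\qquad\beta_t(p_0)=p_0\otimes p_0,
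\]
such that $\beta_t$ is an isomorphism for $0<t<1$.
\end{prop}

\begin{proof}
Apply Lem.~\ref{lem:asymp} to $\varphi$ and to its flip. This gives a path $\gamma_t\colon D\to D\otimes D$ from $\iota_1$ through $\varphi$ to $\iota_2$, which consists of isomorphisms for $0<t<1$.

Any isometry $V$ of $\ell^2$ is the strong limit of a continuous path of unitaries with prescribed starting point. To see this, choose unitaries $U_n$ that agree with $V$ on the first $n$ basis vectors, and join $U_n$ to $U_{n+1}$ through such unitaries. The representations $\xi_0^\perp\subset\cH$ and $(\xi_0\otimes\xi_0)^\perp\subset\cH\otimes\cH$ contain the same irreducibles, each with infinite multiplicity. Working on each multiplicity space, we obtain a strongly continuous path of equivariant isometries $V_t\colon\cH\to\cH\otimes\cH$ from $\xi\mapsto\xi\otimes\xi_0$ to $\xi\mapsto\xi_0\otimes\xi$, with $V_t\xi_0=\xi_0\otimes\xi_0$ and $V_t$ unitary for $0<t<1$. Take $\beta_t=\gamma_t\otimes\Ad V_t$, with the factors reordered.
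\end{proof}

Put $\psi=\beta_{1/2}$. The following contraction is taken from \cite{DP1,EP}.

\begin{lemma}\label{lem:contract}
The stabiliser of $p_0$ in $\Aut_G(\cD)$ is contractible.
\end{lemma}

\begin{proof}
For $0<t<1$ put $\alpha_t=\beta_t^{-1}(\alpha\otimes\id)\beta_t$. For $a,b\in\cD$ we have
\begin{equation}\label{eq:cont}
 \|\alpha_t(a)-b\|=\|(\alpha\otimes\id)\beta_t(a)-\beta_t(b)\| .
\end{equation}
Hence $(\alpha,t)\mapsto\alpha_t$ extends continuously to $t=0$ by $\alpha_0=\alpha$. On the stabiliser it also extends to $t=1$ by $\alpha_1=\id$.
\end{proof}

Our next result serves both to construct automorphisms and to trivialise bundles, so we state it for continuous fields.

\begin{definition}
Let $X$ be a compact metrizable $G$-space. A \emph{field over $X$} is a separable nuclear continuous $C(X)$-algebra with a continuous $G$-action that is compatible with the action on $C(X)$. Morphisms of fields are equivariant and $C(X)$-linear. We write $\cD_X=C(X)\otimes\cD$.
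\end{definition}

Fields are closed under pull-backs, under the fibrewise tensor product $\otimes_X$, and under gluing along finite closed invariant covers \cite{Bl,KW}. The symbols $\sim$ and $\lesssim$ denote Murray-von Neumann comparison of invariant projections by invariant partial isometries.

\begin{prop}\label{prop:triv}
Let $A,B$ be fields over $X$ and let $p\in A^G$, $q\in B^G$ be projections. Suppose that some isomorphism $A\otimes_XB\to\cD_X$ maps $p\otimes q$ to a projection equivalent to $p_0$. Then some isomorphism $A\otimes\cD\to\cD_X$ maps $p\otimes p_0$ to a projection equivalent to $p_0$.
\end{prop}

\begin{proof}
Put $P=pAp$ and $Q=qBq$. By assumption there is an isomorphism $\theta\colon P\otimes_XQ\to C(X)\otimes D$. Let $\theta_P$ and $\theta_Q$ be its restrictions to the two factors. We regard $C(X)\otimes D$ as a subalgebra of $P\otimes D$, and first show that the two are isomorphic.

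The unital morphisms $\id_P\otimes\theta_Q$ and $\theta$ both map $P\otimes_XQ\cong C(X)\otimes D$ into $P\otimes D$. They are determined by their restrictions to $D$, so $\id_P\otimes\theta_Q\approx\theta$ by \eqref{eq:unique}. Restricting to $P$ gives $\id_P\otimes1\approx\theta_P$. Now write $D=D^{\otimes\infty}$ and place the unitaries implementing this equivalence in $P$ and a far-out factor of $D^{\otimes\infty}$. We obtain $v_n\in U((P\otimes D)^G)$ with
\[
 \|[v_n,a]\|\to0\qquad\text{and}\qquad\operatorname{dist}(v_n^*bv_n,C(X)\otimes D)\to0
\]
for all $a\in C(X)\otimes D$ and $b\in P\otimes D$. Under these conditions the intertwining argument \cite[Prop.~2.3.5]{Ro2} gives an isomorphism $C(X)\otimes D\to P\otimes D$, as a pointwise limit of conjugates of the inclusion by products of the $v_n$. It is therefore an isomorphism of fields.

Call an invariant projection $r$ in a field $C$ \emph{large} if $r\otimes1\sim1$ in $M(C\otimes\bK)$. Since $\cH\cong\cH\otimes\ell^2$, both $r\otimes1$ and $1$ are equivalent to their infinite repeats. By the Eilenberg swindle, $r$ is therefore large as soon as $1\lesssim r\otimes1$. The projection $p_0$ is large because $\cH\cong\cH\otimes\cH$, so $p\otimes q$ is large. In $M(A\otimes_XB\otimes_XA\otimes\bK)$ we obtain
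\[
 1\otimes q\otimes p\otimes1\ \le\ 1\otimes1\otimes p\otimes1\ \sim\ p\otimes q\otimes p\otimes1 .
\]
Identifying $B\otimes_XA$ with $\cD_X$, this reads $1\sim1\otimes p_0\otimes1\lesssim p\otimes p_0\otimes1$ in $M(A\otimes\cD\otimes\bK)$. Hence $p\otimes p_0$ is large.

Conjugation by an invariant isometry with range $p\otimes p_0\otimes1$ is an isomorphism $A\otimes\cD\otimes\bK\to P\otimes D\otimes\bK\cong\cD_X$. It maps $p\otimes p_0\otimes e$ to a projection equivalent to $p_0$. Finally use an equivariant isomorphism $\bK\cong\bK\otimes\bK$ that maps $e$ to $e\otimes e$.
\end{proof}

The algebra $\cD^G$ is stable, so $\cV_G(D)=\pi_0(\Proj(\cD^G))$ is its Murray-von Neumann semigroup. Define $[p][q]=[\psi^{-1}(p\otimes q)]$. By Lem.~\ref{lem:contract}, any two equivariant isomorphisms $\cD^{\otimes n}\to\cD$ that map $p_0^{\otimes n}$ to $p_0$ are homotopic. Together with Prop.~\ref{prop:beta}, this shows that $\cV_G(D)$ is a commutative semiring with unit $[p_0]$. Let $\cV_G(D)^\times$ be its group of units.

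\begin{theorem}\label{thm:pi0}
The map $\alpha\mapsto\alpha(p_0)$ is a weak equivalence from $\Aut_G(\cD)$ onto the space of those projections in $\cD^G$ whose class is invertible. It induces a group isomorphism $\pi_0(\Aut_G(\cD))\cong\cV_G(D)^\times$.
\end{theorem}

\begin{proof}
Close projections in $\cD^G$ are conjugate by an invariant unitary that depends continuously on them. So the image of the map is a union of components, and over its image the map is a principal bundle. Its fibre is contractible by Lem.~\ref{lem:contract}.

For $\alpha\in\Aut_G(\cD)$ and a projection $r\in\cD^G$, the path $\beta$ and \eqref{eq:cont} give
\[
 [\alpha(p_0)]\,[r]=[\psi^{-1}(\alpha\otimes\id)\beta_1(r)]=[\psi^{-1}(\alpha\otimes\id)\psi(r)]=[\alpha(r)] .
\]
Thus $\alpha\mapsto[\alpha(p_0)]$ is multiplicative and takes values in $\cV_G(D)^\times$. Conversely, let $[p][q]=1$. By Prop.~\ref{prop:triv} over a point, there is an isomorphism $\theta\colon\cD\otimes\cD\to\cD$ with $\theta(p\otimes p_0)\sim p_0$. Since $\psi(p)\sim p\otimes p_0$, the automorphism $\alpha=(\theta\psi)^{-1}$ satisfies $\alpha(p_0)\sim p$.
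\end{proof}

\begin{remark}\label{rem:product}
Let $D=\End(V)^{\otimes\infty}$, which is strongly self-absorbing because the flip on $V\otimes V$ is an invariant unitary. Let $\cH$ be universal. Then $\cD^G$ is AF, and $\cV_G(D)$ is the direct limit of $R(G)_+$ under multiplication by $V$. So $\pi_0(\Aut_G(\cD))$ consists of the positive elements of $R(G)[V^{-1}]$ that have a positive inverse. The group $GL_1(K_0^\bT(D)_+)$ in \cite{EP} has to be read in this way. For $V=1+t^3$ the element $1+t$ is positive and invertible in the ring, but its inverse is not positive.
\end{remark}

\section{The homotopy type of $\Aut_{G,0}(D\otimes\bK)$}\label{sec:htpy}
Let $\Aut_{G,0}(\cD)$ be the path-component of the identity. The first step is as in \cite{DP1,EP}.

\begin{prop}\label{prop:BU}
There is a weak equivalence $\Aut_{G,0}(\cD)\simeq BU(D^G)$.
\end{prop}

\begin{proof}
By Thm.~\ref{thm:pi0} we may replace the left side by the component of $p_0$ in $\Proj(\cD^G)$. The map $u\mapsto up_0u^*$ is a principal bundle from $U(M(\cD^G))$ onto this component, with fibre
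\[
 U(D^G)\times U\bigl(M((1-p_0)\cD^G(1-p_0))\bigr).
\]
The corner is isomorphic to $\cD^G$, because $\xi_0^\perp\cong\cH$. The unitary group of the multiplier algebra of a separable stable $C^*$-algebra is contractible in norm \cite{CH}, and the claim follows.
\end{proof}

Let $I\subset F=D^G$ and $I_2\subset F_2$ be the closed ideals generated by the commutators. For an ideal or hereditary subalgebra $J$, write $U(J)$ for the group of unitaries in $1+J$ inside the unitisation of $J$. We embed $J$ in $M_m(J)$ as the upper left corner. Let
\[
 T_n=\{f\in C([0,1],M_n)\mid f(0)\in\C1\},
\]
and put $d(s)=(\frac13-s)_+$ and $b(s)=(s-\frac23)_+$.

Write $\precsim$ for Cuntz subequivalence and $\langle a\rangle$ for the Cuntz class of $a$. We recall from \cite[Prop.~2.4]{Ro1} that
\begin{equation}\label{eq:cuntz}
 a\precsim a',\ \delta>0\quad\Longrightarrow\quad x^*x=(a-\delta)_+\ \text{ and }\ xx^*\in\overline{a'Ca'}
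\end{equation}
for some $x$ in the ambient algebra $C$. In Lem.~\ref{lem:room} we show the following. For $c\in I_+$, $\eps>0$, $n\ge2$ and $N\ge1$ there is a unital homomorphism $\rho\colon T_n\to F$ such that
\begin{equation}\label{eq:room}
 N\,\langle(c-\eps)_+\otimes\rho(d)\rangle\le\langle1\otimes\rho(be_{nn})\rangle\qquad\text{in }F_2 .
\end{equation}
Informally, $\rho$ provides a matrix algebra commuting with $F\otimes1$, except near $s=0$. The inequality says that the exceptional region, cut down by $(c-\eps)_+$, fits many times into one diagonal entry.

\begin{theorem}\label{thm:Kstable}
For each $m$ the inclusion $U(I)\to U(M_m(I))$ is a weak equivalence. Hence $\pi_{k-1}(U(I))\cong K_k(I)$ for $k\ge1$.
\end{theorem}

\begin{proof}
Let $m\ge2$, $k\ge0$, and let $u\colon(B^k,S^{k-1})\to(U(M_m(I)),U(I))$ be a map of pairs. We must deform $u$ through maps of pairs into $U(I)$. The path $\gamma$ from the proof of Prop.~\ref{prop:beta} shows that $\iota_1\colon I\to I_2$ is homotopic to an isomorphism. So it suffices to deform $\iota_1\circ u$ into $U(I_2)$.

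Let $c\in I$ be strictly positive. Cutting $u-1$ down by a function of $c$ and taking unitary parts, we may assume that $u$ takes values in the pair $(U(M_m(J)),U(J))$. Here $J$ is the hereditary subalgebra generated by $(c-2\eps)_+$ for some $\eps>0$. Put $n=m+1$ and $N=m-1$, and choose $\rho$ as in \eqref{eq:room}. We write $f_{ij}$ for the matrix units of $M_m$ and $e_{ij}$ for those of $M_n$.

\emph{Step 1: a deformation inside $M_n$.} For $v\in U(M_m(J))$ we construct a path $R_s(v)$ in $U(J\otimes M_n\otimes M_m)$, jointly continuous in $s\in[0,1]$ and $v$. It starts at
\[
 R_0(v)=\prod_{j=1}^n\bigl(1+(v-1)\otimes e_{jj}\bigr)=v\otimes1_n .
\]
First move each $e_{jj}$ to $e_{11}$ through rank one projections, arriving at $1+(v^n-1)\otimes e_{11}$. Then conjugate by a path in $U(\C^n\otimes\C^m)$ that fixes the basis vector $\zeta_1\otimes\zeta_1$, starts at $1$, and ends in a unitary sending $\zeta_1\otimes\zeta_i$ to $\zeta_i\otimes\zeta_1$ for $i\le m$. With $q=1-e_{nn}$ we have
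\begin{align*}
 R_1(v)-1&\in J\otimes qM_nq\otimes f_{11}&&\text{for all }v,\\
 R_s(v)-1&\in J\otimes M_n\otimes f_{11}&&\text{for all }s,\text{ if }v\in U(J).
\end{align*}
For $t\in[0,1]$ and $z\in B^k$, the function $s\mapsto R_{t\min(1,4s)}(u(z))$ lies in $U(J\otimes T_n\otimes M_m)$. Applying $\id\otimes\rho\colon J\otimes T_n\to I_2$ gives a homotopy of pairs from $\iota_1\circ u$ to a map $z\mapsto1+x(z)$.

\emph{Step 2: the support of $x(z)$.} Let $h$ be a function of $c$ that vanishes on $[0,\frac32\eps]$ and equals $1$ on $[2\eps,\infty)$. Let $d_1\in C([0,1])$ equal $1$ on $[0,\frac14]$ and vanish on $[\frac3{10},1]$. Both are taken with values in $[0,1]$. Put
\[
 a=h\otimes\rho(d_1),\qquad r=1\otimes\rho(q+d_1e_{nn}),
\]
and let $Q=\diag(r,0,\dots,0)$ and $S=\diag(0,a,\dots,a)$ in $M_m(F_2)$. Checking $s\le\frac14$ and $s\ge\frac14$ separately before applying $\rho$, we find
\[
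 x(z)=(Q+S)\,x(z)\,(Q+S),
\]
and $x(z)=Qx(z)Q$ for $z\in S^{k-1}$. Moreover $r$ is orthogonal to $b'=1\otimes\rho(be_{nn})$.

\emph{Step 3: moving $S$ into the first corner.} The element $y=(c-\eps)_+\otimes\rho(d)$ commutes with $a$ and is bounded below on the support of $a$. So $g(y)a=a$ for some continuous $g\colon[0,\infty)\to[0,1]$ that vanishes near $0$. By \eqref{eq:room}, \eqref{eq:cuntz} and polar decomposition there is $w\in M_m(F_2)$ with
\[
 w^*w=\diag(0,g(y),\dots,g(y))\qquad\text{and}\qquad ww^*\in\overline{b'F_2b'}\otimes f_{11}.
\]
Then $w^2=0$, $w^*wS=S$ and $wQ=w^*Q=0$. Put $W_t=\exp(\frac{\pi t}2(w-w^*))$. We have $W_tQ=Q$, so $\Ad W_t$ fixes $x(z)$ for $z\in S^{k-1}$. By \eqref{eq:rot},
\[
 W_1(Q+S)=Q+wS\in f_{11}M_m(F_2).
\]
Hence $W_1x(z)W_1^*\in I_2\otimes f_{11}$ for all $z$. This completes the deformation.
\end{proof}

\begin{theorem}\label{thm:coeff}
Let $Y$ be the space of characters of $D^G$, and write $\pi_k$ for $\pi_k(\Aut_G(\cD))$. Then $\pi_k\cong K_k(I)$ for $k\ge3$, and there is an exact sequence
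\[
 0\to K_0(I)\to\pi_2\to\check H^0(Y,\Z)\to K_1(I)\to\pi_1\to\check H^1(Y,\Z).
\]
If $Y$ is totally disconnected, for instance if it is empty or if $D^G$ is AF, then $\pi_2\cong K_0(D^G)$ and $\pi_1\cong K_1(D^G)$.
\end{theorem}

\begin{proof}
By Prop.~\ref{prop:BU} we have $\pi_k\cong\pi_{k-1}(U(F))$ for $k\ge1$. The map $U(F)\to U(C(Y))$ is a fibration with fibre $U(I)$. Its base is $\Map(Y,\bT)$, whose homotopy groups are $\check H^1(Y,\Z)$ in degree $0$, $\check H^0(Y,\Z)$ in degree $1$, and zero otherwise. The long exact sequence and Thm.~\ref{thm:Kstable} give the first two claims. If $Y$ is totally disconnected, then $\check H^1(Y,\Z)=K_1(C(Y))=0$ and $\check H^0(Y,\Z)=K_0(C(Y))$. The last claim follows by comparing with the stabilised fibration and applying the five lemma.
\end{proof}

\begin{remark}
Let $G$ be a torus and $D=\End(V)^{\otimes\infty}$. A character of $D^G$ is a compatible choice of a weight of multiplicity one in each $V^{\otimes n}$. By symmetry these weights are $n\lambda$ for a single weight $\lambda$ of $V$. Such a sequence has multiplicity one for all $n$ exactly when $\lambda$ is a vertex of the weight polytope and has multiplicity one in $V$. So $Y$ is the set of these vertices. The odd homotopy groups vanish, $\pi_2\cong K_0(D^G)$, and
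\[
 \pi_{2k}\cong\ker\bigl(K_0(D^G)\to\Z^Y\bigr)\qquad\text{for }k\ge2 .
\]
For $G=\bT$ this is the case distinction in \cite{EP}.
\end{remark}

\section{Classification of $G$-equivariant $D\otimes\bK$-bundles}\label{sec:class}
In this section $X$ is a compact metrizable $G$-space. For a field $A$ over $X$, the symbol $\Aut(A)$ denotes its automorphism group as a field. In particular $\Aut(\cD_X)=\Map_G(X,\Aut(\cD))$.

\begin{definition}\label{def:inv}
A field $A$ over $X$ is
\begin{enumerate}
\item \emph{trivial} if $A\cong\cD_X$;
\item a \emph{locally trivial bundle} if each point has a closed invariant neighbourhood over which $A$ is trivial;
\item \emph{absorbing} if $A\cong A\otimes\cD$;
\item \emph{invertible} if it is absorbing and $A\otimes_XB$ is trivial for some field $B$.
\end{enumerate}
Let $\Bun_{D,G}(X)$ and $\Br_{D,G}(X)$ be the sets of isomorphism classes of locally trivial bundles and of invertible fields.
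\end{definition}

The transition functions of a locally trivial bundle are $G$-maps into $\Aut(\cD)$. If $G$ acts trivially on $X$, these are the bundles with structure group $\Aut_G(\cD)$ considered in \cite{EP,Ka}. The isomorphism classes of absorbing fields form a commutative monoid with unit $\cD_X$. In (4) we can replace $B$ by $B\otimes\cD$, so $\Br_{D,G}(X)$ is the group of units of this monoid.

If $A$ is absorbing, then transporting $\id_A\otimes\beta_{t/2}$ along $A\cong A\otimes\cD$ gives a path of morphisms
\begin{equation}\label{eq:betaA}
 \beta^A_t\colon A\to A\otimes\cD,\qquad\beta_0^A(a)=a\otimes p_0,
\end{equation}
which consists of isomorphisms for $0<t\le1$.

\begin{lemma}\label{lem:stable}
If $A$ is absorbing and $B$ is invertible, then the map $\Aut(A)\to\Aut(A\otimes_XB)$, $\alpha\mapsto\alpha\otimes\id$, is a homotopy equivalence.
\end{lemma}

\begin{proof}
As in \eqref{eq:cont}, the maps $\alpha\mapsto(\beta^A_t)^{-1}(\alpha\otimes\id)\beta^A_t$ extend to a homotopy starting at the identity. This proves the claim for trivial $B$. In general let $B'$ be an inverse of $B$, and consider
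\begin{multline*}
 \Aut(A)\to\Aut(A\otimes_XB)\to\Aut(A\otimes_XB\otimes_XB')\\ \to\Aut(A\otimes_XB\otimes_XB'\otimes_XB).
\end{multline*}
Both composites of two consecutive maps are homotopy equivalences, so all three maps are.
\end{proof}

\begin{lemma}\label{lem:germ}
If an invertible field $A$ is trivial over a closed invariant subset $Z$, then it is trivial over a closed invariant neighbourhood of $Z$.
\end{lemma}

\begin{proof}
Let $\theta\colon A\otimes_XB\to\cD_X$ be an isomorphism with $B$ absorbing. Then $B|_Z$ is trivial as well. Trivialise both fields over $Z$. By Lem.~\ref{lem:stable}, the automorphism $\psi\circ\theta|_Z$ of $\cD_Z\otimes_Z\cD_Z$ is homotopic to $\alpha\otimes\id$ for some $\alpha$. So $p=\alpha^{-1}(p_0)$ and $q=p_0$ satisfy $\theta(p\otimes q)\sim p_0$ over $Z$.

For any field $C$, averaging shows that $(C|_Z)^G$ is the direct limit of the algebras $(C|_U)^G$, where $U$ runs through the closed invariant neighbourhoods of $Z$. Hence $p$, $q$ and the equivalence $\theta(p\otimes q)\sim p_0$ extend to some $U$. By Prop.~\ref{prop:triv}, $A|_U\cong A|_U\otimes\cD$ is trivial.
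\end{proof}

\begin{lemma}\label{lem:homotopy}
Every invertible field $A$ over $X\times[0,1]$ is isomorphic to the pull-back of its restriction to $X\times\{0\}$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ let $A_t$ be the pull-back of $A|_{X\times\{t\}}$ to $X\times[0,1]$, and let $B_t$ be an inverse of $A_t$. The tensor product of $A$ and $B_t$ is trivial over $X\times\{t\}$. By Lem.~\ref{lem:germ} it is trivial over $X\times J$ for a neighbourhood $J$ of $t$, so $A\cong A_t$ there. Subdivide $[0,1]$ into finitely many intervals on which $A$ is a pull-back. Then adjust the isomorphisms successively, by isomorphisms constant in $t$, so that they match at the endpoints.
\end{proof}

By a \emph{cover} $X=X_1\cup X_2$ we mean two closed invariant subsets whose interiors cover $X$. Put $X_{12}=X_1\cap X_2$. There is an invariant continuous function $\lambda\colon X\to[1,2]$ equal to $1$ on $X\setminus\operatorname{int}X_2$ and to $2$ on $X\setminus\operatorname{int}X_1$.

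\begin{lemma}\label{lem:glue}
Let $A,B$ be fields over $X$ and let $X=X_1\cup X_2$ be a cover.
\begin{enumerate}
\item If there are isomorphisms $\phi_i\colon A|_{X_i}\to B|_{X_i}$ that are homotopic through isomorphisms over $X_{12}$, then $A\cong B$.
\item If $A|_{X_1}$ and $A|_{X_2}$ are invertible, then so is $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\phi_t)_{t\in[1,2]}$ be the homotopy. Use $\phi_{\lambda(x)}$ in the fibre over $x\in X_{12}$, use $\phi_1$ over $X\setminus\operatorname{int}X_2$, and use $\phi_2$ over $X\setminus\operatorname{int}X_1$. These agree on the overlaps.

(2) Let $\beta^1$ and $\beta^2$ be the paths \eqref{eq:betaA} for the two restrictions. Over $X_{12}$ we have $\beta^1_0=\beta^2_0$, so $(\beta^2_t)^{-1}\beta^1_t\to\id$ as $t\to0$. Hence $\beta^1_1$ and $\beta^2_1$ are homotopic through isomorphisms over $X_{12}$, and $A$ is absorbing by (1).

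Choose inverses $B_i$ over $X_i$ and trivialisations $\theta_i$ of $A|_{X_i}\otimes_{X_i}B_i$. Over $X_{12}$ the fields $B_1$ and $B_2$ are isomorphic, since inverses are unique. By Lem.~\ref{lem:stable} we can choose the isomorphism $g\colon B_1\to B_2$ so that $\theta_2\circ(\id\otimes g)$ is homotopic to $\theta_1$. Glue $B_1$ and $B_2$ along $g$. By (1), the result is an inverse of $A$.
\end{proof}

\begin{corollary}\label{cor:group}
The set $\Bun_{D,G}(X)$ is a subgroup of $\Br_{D,G}(X)$. It consists of the invertible fields that are trivial over every orbit.
\end{corollary}

\begin{proof}
Suppose that $A$ is trivial over closed invariant sets $U_1,\dots,U_n$ whose interiors cover $X$. Put $X_2=U_n$, and let $X_1$ be a closed invariant neighbourhood of $X\setminus\operatorname{int}U_n$ inside the union of the other interiors. Induction on $n$ and Lem.~\ref{lem:glue} show that $A$ is invertible. The description by orbits follows from Lem.~\ref{lem:germ}, and it defines a subgroup.
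\end{proof}

\subsection{The cohomology theories}
Let $\cB(X)$ be the $\infty$-groupoid associated to the topological groupoid of locally trivial bundles over $X$. Thus $\pi_0\cB(X)=\Bun_{D,G}(X)$, and the loop space at $A$ is weakly equivalent to $\Aut(A)$. Define $\widehat\cB(X)$ in the same way using invertible fields. The following arguments apply to both, and we write them for $\cB$.

\begin{prop}\label{prop:descent}
The space $\cB(\emptyset)$ is contractible, and $\cB(X)\to\cB(X\times[0,1])$ is an equivalence. For each cover $X=X_1\cup X_2$ the map
\[
 \cB(X)\to\cB(X_1)\times^h_{\cB(X_{12})}\cB(X_2)
\]
is an equivalence.
\end{prop}

\begin{proof}
The first claim is clear. The second map is bijective on $\pi_0$ by Lem.~\ref{lem:homotopy}. A point in the homotopy pull-back consists of fields over $X_1$ and $X_2$ and an isomorphism over $X_{12}$. So the third map is surjective on $\pi_0$ by gluing and Lem.~\ref{lem:glue}(2), and it is injective on $\pi_0$ by Lem.~\ref{lem:glue}(1).

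It remains to compare the loop spaces at a field $A$ over $X$. Tensoring with an inverse of $A$ and using Lem.~\ref{lem:stable}, we may assume that $A=\cD_X$. The functor in question is then $\Map_G(-,\Aut(\cD))$, which is homotopy invariant. The homotopy pull-back is its value on the double mapping cylinder
\[
 (X_1\times\{1\})\cup(X_{12}\times[1,2])\cup(X_2\times\{2\}).
\]
This space deformation retracts equivariantly onto the graph of $\lambda$, which is a copy of $X$.
\end{proof}

Let $\mathrm{Orb}_G$ be the $\infty$-category of orbits $G/H$, with $H$ closed. By the Elmendorf-Piacenza theorem \cite{Pi}, the homotopy theory of $G$-CW-complexes is that of presheaves of spaces on $\mathrm{Orb}_G$. Accordingly, a \emph{naive $G$-spectrum} is a functor $\mathbf e$ from $\mathrm{Orb}_G^{\rm op}$ to spectra. It defines a $\Z$-graded equivariant cohomology theory by
\[
 \mathbf e(X)=\holim_{G/H\to X}\mathbf e(G/H),\qquad E^n(X)=\pi_{-n}\mathbf e(X).
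\]

\begin{theorem}\label{thm:coh}
There is a map of naive $G$-spectra $\mathbf e_{D,G}\to\widehat{\mathbf e}_{D,G}$ such that, naturally in finite $G$-CW-complexes $X$,
\begin{gather*}
 \Omega^\infty\Sigma\,\mathbf e_{D,G}(X)\simeq\cB(X),\qquad\Omega^\infty\Sigma\,\widehat{\mathbf e}_{D,G}(X)\simeq\widehat\cB(X),\\
 \Omega^\infty\mathbf e_{D,G}(X)\simeq\Omega^\infty\widehat{\mathbf e}_{D,G}(X)\simeq\Map_G(X,\Aut(\cD)).
\end{gather*}
The equivalences in the first line take addition to the tensor product. In particular, the associated theories $E^*_{D,G}$ and $\widehat E^*_{D,G}$ satisfy Thm.~\ref{thm:main}, and
\[
 E^k_{D,G}(G/H)\cong\begin{cases}0&\text{if }k>0,\\ \pi_{-k}(\Aut_H(\cD))&\text{if }k\le0.\end{cases}
\]
\end{theorem}

\begin{proof}
Adjoin a formal unit object to the groupoid of bundles over $X$. The result is symmetric monoidal under $\otimes_X$. Pull-back functors are symmetric monoidal and compose up to coherent isomorphism. So $X\mapsto\cB(X)_+$ is a contravariant functor from compact metrizable $G$-spaces to $E_\infty$-spaces. Let $\mathbf b(X)$ be the connective spectrum obtained from $\cB(X)_+$ by group completion \cite{Se}.

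We claim that $\cB(X)\to\Omega^\infty\mathbf b(X)$ is an equivalence. By Lem.~\ref{lem:stable} and Cor.~\ref{cor:group}, tensoring with any bundle is a self-equivalence of $\cB(X)$. The group completion theorem \cite{MS} therefore gives
\[
 H_*(\Omega^\infty\mathbf b(X))\cong H_*(\cB(X)_+)[\pi_0^{-1}]\cong H_*(\cB(X)).
\]
Tensoring with $\cD_X$ is an equivalence that is idempotent up to homotopy, so it is homotopic to the identity. Thus $\cB(X)$ is an $H$-space, and its components are simple. A homology isomorphism between spaces with simple components is an equivalence, which proves the claim.

By Prop.~\ref{prop:descent}, $\mathbf b$ inverts $G$-homotopy equivalences. Inverting these in the ordinary category of compact metrizable $G$-spaces gives the $\infty$-category with the usual equivariant mapping spaces \cite[Prop.~1.3.4.7]{Lu}. So $\mathbf b$ is a functor on this $\infty$-category. Define $\mathbf e_{D,G}$ as the restriction of $\Sigma^{-1}\mathbf b$ to $\mathrm{Orb}_G$. Restriction to orbits gives a natural map $\mathbf b(X)\to\Sigma\,\mathbf e_{D,G}(X)$, and hence a map
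\begin{equation}\label{eq:compare}
 \cB(X)\to\Omega^\infty\Sigma\,\mathbf e_{D,G}(X)
\end{equation}
that takes tensor products to sums. It is an equivalence for $X=\emptyset$ and for orbits.

Suppose that $X$ is obtained from $X'$ by attaching $G/H\times B^n$. Cover $X$ by
\[
 X_1=X'\cup\bigl(G/H\times\{|v|\ge\tfrac13\}\bigr),\qquad X_2=G/H\times\{|v|\le\tfrac23\}.
\]
Then $X_1\simeq X'$, $X_2\simeq G/H$ and $X_{12}\simeq G/H\times S^{n-1}$. Both sides of \eqref{eq:compare} turn this cover into a homotopy pull-back, the left one by Prop.~\ref{prop:descent}. Induction on the dimension and the number of cells shows that \eqref{eq:compare} is an equivalence for every finite $G$-CW-complex.

The same construction for $\widehat\cB$ gives $\widehat{\mathbf e}_{D,G}$. The second line of the theorem follows by taking loops at $\cD_X$, which is natural in $X$ because $\cD_X$ is pulled back from a point. Finally, $\mathbf b(G/H)$ is connective, and it is connected because every locally trivial bundle over an orbit is trivial. This gives the coefficients.
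\end{proof}

For $X$ with trivial action, $E^1_{D,G}(X)\cong[X,B\!\Aut_G(\cD)]$. We recover the classification theorems of \cite{EP} and \cite{Ka}, the latter without its two hypotheses. For general $X$, the skeletal filtration gives a spectral sequence from Bredon cohomology,
\[
 H^p_G\bigl(X;\,G/H\mapsto\pi_{-q}(\Aut_H(\cD))\bigr)\ \Longrightarrow\ E^{p+q}_{D,G}(X),
\]
whose coefficient groups are given by Thm.~\ref{thm:pi0} and Thm.~\ref{thm:coeff}.

\medskip
\noindent\emph{For the rest of this section, $\cH=L^2(G)\otimes\ell^2$ is universal.}

\subsection{Comparison with the equivariant Brauer group}
The group $\Br_G(X)$ of \cite{CKRW} consists of the separable continuous-trace $G$-algebras with spectrum $X$, up to equivariant Morita equivalence over $X$.

\begin{prop}
There is a natural isomorphism $\Br_{\C,G}(X)\cong\Br_G(X)$.
\end{prop}

\begin{proof}
Let $A$ be invertible. Its fibres are stable tensor factors of $\bK$, so they are isomorphic to $\bK$. By Lem.~\ref{lem:germ} for the trivial group, $A$ is locally trivial once the action is forgotten. Hence it has continuous trace and spectrum $X$.

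For a full, countably generated equivariant Hilbert $B$-module $\mathcal E$ one has $\mathcal E\otimes\cH\cong B\otimes\cH$ equivariantly \cite{MP}. So two fields $A,B$ are equivariantly Morita equivalent over $X$ exactly when $A\otimes\bK\cong B\otimes\bK$. Thus $\Br_{\C,G}(X)\to\Br_G(X)$ is injective. Since $\Br_G(X)$ is a group \cite{CKRW}, each of its classes $[A]$ is represented by the invertible field $A\otimes\bK$.
\end{proof}

\subsection{Comparison with the units of $K$-theory}
We use the spectrum-valued $K$-theory functor of \cite{LN,Bu}. It is corepresented by the tensor unit $\C$ in the symmetric monoidal $\infty$-category $KK$. Hence it is lax symmetric monoidal, and so is the natural map
\begin{equation}\label{eq:ProjK}
 \Proj(B)=\operatorname{Hom}(\C,B)\to\Omega^\infty K(B).
\end{equation}

Let $\cF(X)$ be the symmetric monoidal $\infty$-category of fields over $X$ and all their morphisms. Since $\beta_0$ and $\beta_1$ are homotopic to isomorphisms, the map $\C\to\cD$, $1\mapsto p_0$, is an idempotent object of $\cF(\mathrm{pt})$. By \cite[Sec.~4.8.2]{Lu}, $\cD$ is then a commutative algebra. Moreover $-\otimes\cD$ is a symmetric monoidal localisation $\cF(X)\to L\cF(X)$, whose target has unit $\cD_X$. In particular,
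\[
 KU^D(X)=K\bigl((C(X)\otimes\cD)^G\bigr)
\]
is a commutative ring spectrum. Its homotopy groups are $K_*^G(C(X)\otimes D)$ by the Green-Julg theorem. Let $gl_1(KU^D)$ be the naive $G$-spectrum $G/H\mapsto gl_1(KU^D(G/H))$.

\begin{theorem}\label{thm:units}
There is a map of naive $G$-spectra $\mathbf e_{D,G}\to gl_1(KU^D)$ that is given by $\alpha\mapsto[\alpha(p_0)]$ on zeroth spaces. At $G/H$ it induces the natural map $\cV_H(D)^\times\to K_0^H(D)^\times$ on $\pi_0$. On $\pi_k$ for $k\ge3$ it induces the map $K_k(I_H)\to K_k(\cD^H)=K^H_k(D)$ given by inclusion. If $D^H$ has no characters and $p_0$ is full in $\cD^H$, then it is an isomorphism on $\pi_k$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Send the formal unit to $C(X)$ and then localise. This gives a symmetric monoidal functor from $\cB(X)_+$ to the Picard groupoid of $L\cF(X)$, natural in $X$. Its target is grouplike, so it induces a map from $\mathbf b(X)$ to the Picard spectrum. Taking loops, we get a map from the connective cover of $\Sigma^{-1}\mathbf b(X)$ to the units of the $E_\infty$-monoid
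\[
 \End_{L\cF(X)}(\cD_X)\simeq\Map_{\cF(X)}(C(X),\cD_X)=\Proj\bigl((C(X)\otimes\cD)^G\bigr).
\]
The equivalence is evaluation at $p_0$, and the monoid structure on the right comes from the algebra structure of $\cD$. Compose with \eqref{eq:ProjK} and restrict to orbits, where $\Sigma^{-1}\mathbf b$ is already connective. This gives the map.

For $k\ge1$, Prop.~\ref{prop:BU} identifies its effect on $\pi_k$ with the clutching map $\pi_{k-1}U(D^H)\to K_k(D^H)\to K_k(\cD^H)$. The remaining claims follow from Thm.~\ref{thm:Kstable} and Thm.~\ref{thm:coeff}, since a full corner induces an isomorphism in $K$-theory.
\end{proof}

\begin{corollary}
Let $G$ be finite and let $D=\End(V)^{\otimes\infty}$, where $\dim V>1$ and $V$ is projectively faithful. Then $\mathbf e_{D,G}$ is equivalent to the spectrum $gl_1(KU^D)_+$ of positive units, that is, to the components of $gl_1(KU^D)$ given by positive elements with positive inverse.
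\end{corollary}

\begin{proof}
The action is outer, so $D\rtimes H$ is simple for each subgroup $H$ \cite{Ki}. Hence its stabilisation $\cD^H$ is simple, and so is the infinite-dimensional corner $D^H$. Apply Thm.~\ref{thm:units} and Rem.~\ref{rem:product}.
\end{proof}

\subsection{An obstruction to an $RO(G)$-grading}
The word ``naive'' cannot be removed from Thm.~\ref{thm:main}.

\begin{theorem}\label{thm:counter}
There is a representation $V$ of $G=\Z/18$ with the following property. For $D=\End(V)^{\otimes\infty}$, the group-valued functor $X\mapsto[X,\Aut(\cD)]^G$ is not the degree zero part of a cohomology theory represented by a genuine $G$-spectrum.
\end{theorem}

\begin{proof}
Write $G=H\times\Z/2$ with $H=\Z/9$, so that
\[
 R(H)=\Z[t]/(t^9-1)\qquad\text{and}\qquad R(G)=R(H)[s]/(s^2-1).
\]
The roots of $q=1+t+t^3$ in characteristic $2$ have order $7$, so $q$ is a unit in the finite ring $R(H)/2$. Choose $N\ge1$ such that $f=q^N\equiv1\pmod2$, and put
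\[
 V=\frac{f+1}2+s\,\frac{f-1}2 .
\]
Its coefficients are non-negative integers, so it is a representation. The substitution $s=1$ is restriction to $H$ and sends $V$ to $f$. The substitution $s=-1$ sends $V$ to $1$.

By Rem.~\ref{rem:product}, $q$ defines an element of $\pi_0\Aut_H(\cD)\subset R(H)[f^{-1}]^\times$. The group $G/H$ acts trivially on $\pi_0\Aut_H(\cD)$, because $G$ acts on $\cD$ by $H$-equivariant automorphisms and $\pi_0$ is abelian. A genuine $G$-spectrum would provide a transfer from $H$ to $G$ satisfying the double coset formula. So $q^2$ would be the restriction of some unit $x\in R(G)[V^{-1}]$.

Substituting $s=-1$ in $x$ gives a unit $u$ of $R(H)$. The two substitutions agree modulo $2$, so
\[
 u\equiv q^2\equiv1+t^2+t^6\pmod2 .
\]
Let the bar denote the involution $t\mapsto t^{-1}$. The element $w=u\bar u^{-1}$ satisfies $w\bar w=1$, so the squares of its coefficients sum to $1$. Thus $u=\pm t^k\bar u$ for some $k$, and $\{0,2,6\}\subset\Z/9$ is invariant under $i\mapsto k-i$. This reflection has exactly one fixed point, so one of the three elements would be the average of the other two. But $0\not\equiv2+6$, $4\not\equiv0+6$ and $12\not\equiv0+2$ modulo $9$, a contradiction.
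\end{proof}

\appendix
\section{Matrix cones in the fixed-point algebra}
We prove \eqref{eq:room}, keeping the notation $F$, $I$, $T_n$, $b$, $d$ of Sec.~\ref{sec:htpy}. The first lemma uses the tensor flips to produce a matrix cone that is nearly full in $I$.

\begin{lemma}\label{lem:cone}
For $c\in I_+$, $\eps>0$ and $n\ge2$ there are a unital homomorphism $\rho_0\colon T_n\to F$ and an integer $k\ge1$ with $\langle(c-\eps)_+\rangle\le k\langle\rho_0(be_{nn})\rangle$.
\end{lemma}

\begin{proof}
Choose self-adjoint $y_1,\dots,y_r\in F$ such that $c$ has distance less than $\eps/2$ from the ideal generated by the sets $[y_i,F]$. Identify $D$ with a tensor power of itself indexed by $\{1,\dots,r\}\times\{1,\dots,n\}\times\{\pm\}$. By \eqref{eq:unique}, the factor embeddings $\iota_{i,j,\pm}\colon F\to F$ and the permutations of the factors are all approximately inner. Define commuting self-adjoint elements
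\[
 z_{ij}=\iota_{i,j,+}(y_i)-\iota_{i,j,-}(y_i),\qquad z_j=\sum_iz_{ij},\qquad a_j=\bigl(z_j-\max_{l\ne j}z_l\bigr)_+ .
\]
The $a_j$ are pairwise orthogonal and approximately unitarily equivalent.

Let $L$ be the closed ideal generated by $a_n$. All permutations preserve $L$. So the joint spectrum of the $z_{ij}$ in $F/L$ is invariant under changing the sign of any single coordinate. Suppose it contains a point with $z_{in}\ne0$ for some $i$. Change signs so that all $z_{in}$ are non-negative and all $z_{ij}$ with $j<n$ are non-positive. At the resulting point $a_n>0$, which is impossible. Hence $z_{in}\in L$ for all $i$. For $x\in F$ we get
\[
 \iota_{i,n,+}([y_i,x])=[z_{in},\iota_{i,n,+}(x)]\in L ,
\]
and so $[y_i,x]\in L$, because $\iota_{i,n,+}$ is approximately inner.

It follows that for some $\delta>0$ the element $c$ has distance less than $\eps/2$ from the closed ideal generated by $(a_n-2\delta)_+$. Then $(c-\eps/2)_+$ lies in this ideal, and therefore
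\[
 \langle(c-\eps)_+\rangle\le k\langle(a_n-2\delta)_+\rangle\qquad\text{for some }k .
\]
By \eqref{eq:cuntz} there are $x_j$ with $x_j^*x_j=(a_n-\delta)_+$ and $x_jx_j^*\in\overline{a_jFa_j}$. We may take $x_n$ to be positive. Let $x_j=v_j|x_j|$ be the polar decompositions in $F^{**}$. Let $g$ be $0$ on $[0,\delta]$, $1$ on $[2\delta,\infty)$, and linear in between. The formula
\[
 \rho_0(fe_{ij})=v_i\,f(g(a_n))\,v_j^*,\qquad f\in C_0((0,1]),
\]
defines a homomorphism from $C_0((0,1],M_n)$ to $F$, and we extend it unitally to $T_n$. Since $(a_n-2\delta)_+\precsim b(g(a_n))=\rho_0(be_{nn})$, the lemma follows.
\end{proof}

We now shrink the exceptional region by taking tensor powers, following the idea of \cite{Wi}.

\begin{lemma}\label{lem:room}
For $c\in I_+$, $\eps>0$, $n\ge2$ and $N\ge1$ there is a unital homomorphism $\rho\colon T_n\to F$ that satisfies \eqref{eq:room}.
\end{lemma}

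\begin{proof}
Take $\rho_0$ and $k$ from Lem.~\ref{lem:cone} and put $l=Nk$. The algebra $T_n^{\otimes l}$ consists of the continuous functions $[0,1]^l\to M_n^{\otimes l}$ whose value at $s$ lies in the tensor product of the factors with $s_j>0$.

There is a continuous family of unital homomorphisms $\theta_w\colon M_n\to M_n^{\otimes l}$, indexed by the points $w$ of the $(l-1)$-simplex, such that $\theta_w$ has range in the tensor product of the factors with $w_j>0$ and is the $i$th factor embedding at the $i$th vertex. Indeed, choose a path $\tau_\mu\colon M_n\to M_n\otimes M_n$ of unital homomorphisms from $x\mapsto x\otimes1$ to $x\mapsto1\otimes x$, and define inductively
\[
 \theta_{((1-\mu)w',\mu)}=(\theta_{w'}\otimes\id)\circ\tau_\mu .
\]
For $s\in[0,1]^l\setminus\{0\}$ put $|s|=\max_js_j$, and let $w(s)$ be the point of the simplex proportional to $\bigl((s_j-\frac12|s|)_+\bigr)_j$. Then
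\[
 \Delta(f)(s)=\theta_{w(s)}\bigl(f(|s|)\bigr),\qquad\Delta(f)(0)=f(0),
\]
defines a unital homomorphism $\Delta\colon T_n\to T_n^{\otimes l}$. Let $\rho=\rho_0^{\otimes l}\circ\Delta\colon T_n\to F_l$.

The scalar functions $\Delta(d)$ and $d^{\otimes l}$ have the same open support, so they are Cuntz equivalent. Let $g_i\in T_n^{\otimes l}$ be the elementary tensor with $be_{nn}$ in position $i$ and $d$ in all other positions. The $g_i$ have disjoint supports. Where $g_i(s)\ne0$ we have $s_i>\frac23$ and $s_j<\frac13$ for $j\ne i$, so $|s|=s_i$ and $w(s)$ is the $i$th vertex. Hence $\sum_ig_i\le\Delta(be_{nn})$.

Put $b_0=\rho_0(be_{nn})$ and $d_0=\rho_0(d)$. A transposition of tensor factors maps $b_0\otimes d_0^{\otimes l}$ to $d_0\otimes\rho_0^{\otimes l}(g_i)$, and it is approximately inner on $F_{1+l}$. As $d_0\le1$, we obtain in $F_{1+l}$
\begin{align*}
 N\langle(c-\eps)_+\otimes\rho(d)\rangle&\le l\,\langle b_0\otimes d_0^{\otimes l}\rangle\\
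 &\le\sum_{i=1}^l\langle1\otimes\rho_0^{\otimes l}(g_i)\rangle\le\langle1\otimes\rho(be_{nn})\rangle .
\end{align*}
Identifying the last $l$ tensor factors with $D$ gives \eqref{eq:room}.
\end{proof}

\end{document}
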